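# Variational principles for multiconfigurational time-dependent Hartree approaches with restricted configuration spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiconfigurational time-dependent Hartree approaches for indistinguishable particles (MCTDH-X) are often used with a restricted list of configurations. We prove that the McLachlan and Lagrangian variational principles agree for all states and all two-body Hamiltonians exactly when this list is *shifted*. For single-reference excitation schemes we also classify agreement at almost every state.

The distinction affects convergence. In the doubles scheme, the Lagrangian equations obey a spurious conservation law: for almost every initial state, natural occupations of different active spaces never cross. In exactly solvable models this produces a finite error although the exact solution stays arbitrarily close to the ansatz, and adding orbitals does not remove the error. For another scheme the equations break down in finite time on an open set of data. Finally, we apply the bivariational principle to arbitrary lists. With biorthogonal orbitals it reproduces the Lagrangian equations, including these defects.

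## I. Introduction

MCTDH-X approximates the time-dependent Schrödinger equation by expanding the wavefunction in permanents or determinants of time-dependent orbitals (Alon *et al.*, 2007). The number of configurations grows quickly, so one often keeps only some of them, for instance those of a restricted active space (RAS). The equations of motion (EOM) may then depend on the variational principle.

The Colloquium of Lode *et al.* (2020) presents unified EOM for complete and RAS lists. It states that the principles of McLachlan (1964) and of Kramer and Saraceno (1981), the latter called Lagrangian, coincide only for complete lists. It discusses the convergence of the doubles scheme with the number of orbitals in calculations for neon (Omiste and Madsen, 2018). It also poses the application of the bivariational principle to restricted lists as an open question.

Several related facts are known:

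- The two principles coincide on manifolds with complex tangent spaces (Broeckhove *et al.*, 1988; Hackl *et al.*, 2020). On such manifolds the error is locally controlled by the distance of the exact solution from the ansatz (Lubich, 2005).
- Lagrangian EOM for restricted lists were derived by Miyagi and Madsen (2013, 2014), Sato and Ishikawa (2015), and Lévêque and Madsen (2017).
- The closest earlier work is that of Haxton and McCurdy (2015). They treat arbitrary lists and identify a property that a list must have for the principles to differ. Our Theorem 1 should be read as a sharp form of such a criterion, and we claim no priority for its sufficiency part.
- Recent geometric studies concern complete active spaces (Grazioli *et al.*, 2026) and density-constrained dynamics (Cancès *et al.*, 2026).

To our knowledge, it has not been shown that the choice of principle can destroy the convergence of a restricted scheme.

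In Sec. II, we determine the lists for which the principles agree. In Sec. III, we prove the spurious conservation law, test it against exactly solvable models, and exhibit finite-time breakdown. In Sec. IV, we treat the bivariational principle. All results are analytical.

## II. MCTDH-X theory for restricted spaces

### A. Ansatz and variational principles

We consider $N$ bosons or fermions in a primitive basis of arbitrary finite size $d$. The orbitals are the columns of a unitary matrix $U$. The first $M$ span the space $\mathcal P$ and the others span $\mathcal Q$. For fermions they are spin orbitals unless stated otherwise.

Let $\mathcal V$ be a list of configurations $|n\rangle$ in $\mathcal P$, let $V$ be their span, and let $\Pi$ be the projector onto $V$. The ansatz is

$$
\Psi=\Gamma(U)C,\qquad C\in V,\qquad \Gamma(U)=U^{\otimes N}. \tag{1}
$$

We write $E_{pq}=\hat b_p^\dagger\hat b_q$ and $\hat X=\sum_{pq}X_{pq}E_{pq}$. A *two-body Hamiltonian* is a Hermitian sum of one- and two-particle operators, not necessarily local. Scalar products are antilinear in their first argument.

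We work in the frame of the orbitals, where $H=\Gamma(U)^\dagger\hat H\,\Gamma(U)$ and $\eta=U^\dagger\dot U$. The velocity $v=\dot C+\hat\eta C$ lies in the real vector space

$$
\mathcal T=V+\{\hat XC:\ X^\dagger=-X\}.
$$

Its complex span $\mathcal T^c$ is obtained by allowing all matrices $X$. The exact velocity is $f=-iHC$, and the residual is $r=v-f$. The two principles require, for all $u\in\mathcal T$,

$$
\operatorname{Re}\langle u,r\rangle=0\quad\text{(McLachlan)},\qquad
\operatorname{Im}\langle u,r\rangle=0\quad\text{(Lagrangian)}. \tag{2}
$$

The McLachlan velocity always exists, is unique, and minimizes $\|r\|$. It thereby minimizes the instantaneous growth of the standard error bound

$$
\|\Psi(t)-\Psi_{\rm ex}(t)\|\le\|\Psi(0)-\Psi_{\rm ex}(0)\|+\int_0^t\|r\|\,dt'. \tag{3}
$$

For time-independent $\hat H$, the energy changes at the rate

$$
\dot E=2\operatorname{Re}\langle HC,v\rangle=2\operatorname{Im}\langle v,r\rangle , \tag{4}
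$$

which vanishes under the Lagrangian principle.

We say that the principles *agree* at $(C,H)$ if the McLachlan velocity also satisfies the Lagrangian condition. This is equivalent to $r\perp\mathcal T^c$. In particular,

$$
f\in\mathcal T^c\setminus\mathcal T\quad\Longrightarrow\quad\text{the principles disagree}, \tag{5}
$$

because $r$ is then a nonzero element of $\mathcal T^c$.

With $K=H-i\hat\eta$, the Lagrangian condition takes the known form (Miyagi and Madsen, 2014; Sato and Ishikawa, 2015)

$$
i\dot C=\Pi KC,\qquad
\langle C|\hat X(1-\Pi)K-K(1-\Pi)\hat X|C\rangle=0\quad\text{for all }X. \tag{6}
$$

We group the orbitals into *blocks*, with $\mathcal Q$ as one block, such that unitary mixing within each block preserves $V$. The gauge is fixed by $\eta\in\mathfrak m$, where $\mathfrak m$ is the space of anti-Hermitian matrices with vanishing diagonal blocks.

### B. Unified equations of motion

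We call $\mathcal V$ *shifted* if, for every pair of orbitals, at least one of $E_{pq}$ and $E_{qp}$ maps $V$ into itself. The name is borrowed from extremal set theory.

Since $[E_{pq},E_{qs}]=E_{ps}$ for $p\ne s$, the relation $E_{pq}V\subset V$ is transitive. The orbitals of a shifted list can therefore be ordered so that moving a particle to a lower orbital never leaves the list. Examples are complete lists, RAS lists with all excitation levels $0,\dots,N_{\max}$, and lists defined by an energy cutoff $\sum_p\epsilon_pn_p\le E_{\rm cut}$.

**Theorem 1.** *The following are equivalent:*

*(a) $\mathcal V$ is shifted.*

*(b) $\mathcal T=\mathcal T^c$ for every $C\in V$.*

*(c) The principles agree for every $C$ and every two-body Hamiltonian.*

*(d) The McLachlan velocity gives $\dot E=0$ for every $C$ and every time-independent two-body Hamiltonian.*

*For fermions, they are also equivalent to:*

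*(e) The Lagrangian condition has a solution $v$ for every $C$ and every two-body Hamiltonian.*

*Proof.* Every matrix is the sum of an anti-Hermitian and an upper triangular one. For a shifted list the latter preserves $V$, so (a) implies (b). The implications (b)⇒(c)⇒(d) and (c)⇒(e) follow from Eqs. (2) and (4). We now assume that (a) fails and refute (d) and (e).

*Step 1: a normal vector.* There are orbitals $p,q$ and configurations $n,n'\in\mathcal V$ such that

$$
E_{pq}|n\rangle=c_1|m\rangle,\qquad E_{qp}|n'\rangle=c_2|m'\rangle,\qquad m,m'\notin\mathcal V,\qquad c_1c_2\neq0 .
$$

We choose $n=n'$ if this is possible. Otherwise $E_{qp}|n\rangle$ and $E_{pq}|n'\rangle$ both lie in $V$.

As occupation vectors, $m-n'=-(m'-n)$. If this difference is a single excitation $l\to k$, set $c_3=\langle m|E_{kl}|n'\rangle$ and $c_4=\langle m'|E_{lk}|n\rangle$. Both are then nonzero. Otherwise set $c_3=c_4=0$.

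For bosons, all nonzero $c_j$ are positive. For fermions, we can make them all equal to one. This is clear if $c_3=c_4=0$. In the other case, $m$ and $n'$ agree on $p$ and $q$, so $k,l\notin\{p,q\}$ and $E_{pq}$ commutes with $E_{lk}$. The phases $|m\rangle=E_{pq}|n\rangle$, $|m'\rangle=E_{lk}|n\rangle$, $|n'\rangle=E_{pq}E_{lk}|n\rangle$ then have the required property.

Put $C=a|n\rangle+b|n'\rangle$ and $\chi=x|m\rangle+y|m'\rangle$, with $a,b,x,y>0$. Then

$$
\langle\chi,\hat XC\rangle=xac_1X_{pq}+ybc_2X_{qp}+xbc_3X_{kl}+yac_4X_{lk}.
$$

Choose the coefficients so that $xac_1=ybc_2$ and $xbc_3=yac_4$. For fermions, take them all equal to one. The right-hand side is then imaginary for anti-Hermitian $X$. Since also $\chi\perp V$,

$$
\operatorname{Re}\langle\chi,u\rangle=0\quad\text{for all }u\in\mathcal T. \tag{7}
$$

*Step 2: a Hamiltonian.* Since $n\ne m'$, there is a real affine function $g$ of the occupation numbers with $g(n)=1$ and $g(m')=0$. The operator

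$$
H=i\,(E_{pq}\,g-g\,E_{qp})
$$

is a two-body Hamiltonian. By the choice of $n$ and $n'$, we have $(1-\Pi)f=(1-\Pi)E_{pq}C$, which is a positive multiple of $|m\rangle$. Hence $f\in\mathcal T^c$ and $\operatorname{Re}\langle\chi,f\rangle>0$. Equation (7) gives $f\notin\mathcal T$, so the principles disagree by Eq. (5).

*Step 3: failure of (d).* The McLachlan residual is orthogonal to $V$. The disagreement therefore gives an anti-Hermitian $X$ with $\operatorname{Im}\langle\hat XC,r\rangle\neq0$. Adding $i\lambda\hat X$ to $H$, with $\lambda$ real, adds $\lambda\hat XC$ to $v$ and leaves $r$ unchanged. By Eq. (4), $\dot E\ne0$ for some $\lambda$.

*Step 4: failure of (e).* For fermions, $i\chi=i(E_{pq}+E_{qp})C$ belongs to $\mathcal T$. For every $v\in\mathcal T$, Eq. (7) gives

$$
\operatorname{Im}\langle i\chi,v-f\rangle=\operatorname{Re}\langle\chi,f\rangle\ne0 .
$$

The Lagrangian condition thus has no solution. ∎

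For a shifted list, write $\hat\eta=\sum(w_{qp}E_{qp}-\bar w_{qp}E_{pq})$, summed over $p<q$ in different blocks. Both principles reduce to $i\dot C=\Pi KC$ and

$$
\sum_{p<q}\langle C|E_{p'q'}(1-\Pi)E_{qp}|C\rangle\,w_{qp}
=-i\langle C|E_{p'q'}(1-\Pi)H|C\rangle ,\qquad p'<q'. \tag{8}
$$

These are the normal equations of a least-squares problem and are solvable at every state. They contain the EOM for complete lists and for the general RAS scheme as special cases. Completeness of the list is therefore not needed for equivalence.

### C. Excitation schemes

The states used above are special, and a non-shifted list may still give agreement almost everywhere. For single-reference schemes we can determine exactly when this happens.

Split $\mathcal P=\mathcal P_1\oplus\mathcal P_2$, with $M_1=N$ orbitals in $\mathcal P_1$ for fermions and $M_1=1$ for bosons, and $M_2$ orbitals in $\mathcal P_2$. The *level* of a configuration is its number $\hat N_2$ of particles in $\mathcal P_2$. It ranges over $0,\dots,L$, where $L=\min(N,M_2)$ for fermions and $L=N$ for bosons. Level $0$ consists of the reference state $\Phi$. A *scheme* is a set $S\ni0$ of retained levels.

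**Theorem 2.** *The principles agree at almost every $C$, for all Hamiltonians, in the following two cases:*

*(i) $S=\{0,1,\dots,N_{\max}\}$;*

*(ii) $S$ omits exactly one level, and that level has dimension $M_1M_2$.*

*For every other scheme there is a two-body Hamiltonian $H$ for which they disagree at almost every $C$.*

In particular, the principles disagree almost everywhere for the doubles scheme $S=\{0,2\}$ whenever $L\ge3$.

*Proof.* Case (i) is shifted. In all other cases, let $m$ be the first omitted level and $k>m$ the next retained one. Then $1\le m\le L-1$.

For an $M_2\times M_1$ matrix $Y$, set $Y^+=\sum_{a,i}Y_{ai}E_{ai}$ and $Y^-=(Y^+)^\dagger$. The space $\mathcal T$ is the orthogonal sum of $V$, a complex space of states with one particle in $\mathcal Q$, and the real span of

$$
\tau_Y=(1-\Pi)(Y^+-Y^-)C .
$$

Our test Hamiltonians act within $\mathcal P$, so the $\mathcal Q$ part plays no role.

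Label the orbitals of $\mathcal P_2$ by $1',2',\dots$. Put $\ell=\sum_{i\le L}E_{i'i}$ for fermions and $\ell=E_{1'1}$ for bosons, and let $e_j=\ell^j\Phi$. These states form a spin-$L/2$ multiplet. Thus $e_j\neq0$ for $j\le L$, and $\ell^\dagger e_j=j(L-j+1)e_{j-1}$.

*The map $Y\mapsto Y^+e_{m-1}$ is injective.* For bosons this holds because creation operators are injective and $\hat b_1e_{m-1}\ne0$.

For fermions, group the orbitals into the pairs $\{i,i'\}$, $i\le L$, and the remaining single orbitals. Each $E_{ai}$ not of the form $E_{i'i}$ transfers a particle between its own ordered pair of groups. The vectors $E_{ai}e_{m-1}$ are therefore orthogonal to each other and to all $E_{i'i}e_{m-1}$. They are nonzero because $m-1\le L-2$.

The remaining part, $\sum_iY_{i'i}E_{i'i}e_{m-1}$, has coefficients proportional to $\sum_{i\in J}Y_{i'i}$, where $J$ runs over all $m$-element subsets of $\{1,\dots,L\}$. Since $1\le m\le L-1$, these sums all vanish only if every $Y_{i'i}$ does. This proves injectivity. We denote the image by $\mathcal A$ and its projector by $P_{\mathcal A}$.

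The real Gram determinant of the $\tau_Y$ is a polynomial in $\operatorname{Re}C$ and $\operatorname{Im}C$. It is nonzero at $C=e_{m-1}$, and hence almost everywhere. In case (ii), the $\tau_Y$ then fill the omitted level, so $\mathcal T$ is complex.

Where the Gram determinant is nonzero, the McLachlan residual is a rational function of $C$ and $\bar C$. For the remaining schemes it therefore suffices to find disagreement at one state close to $e_{m-1}$. We use $g=\hat N_2-(m-1)$ and a small $\varepsilon>0$.

*Case A: $k=m+1$, and a further level is omitted.* Let $j+1$ be the next omitted level. Take

$$
C=e_{m-1}+\varepsilon(e_{m+1}+e_j),\qquad H=\ell g+g\ell^\dagger .
$$

The vectors $(1-\Pi)\ell C$ and $(1-\Pi)\ell^\dagger C$ span the same plane as $e_m$ and $e_{j+1}$. The vector $(1-\Pi)f$ lies in this plane, so $f\in\mathcal T^c$. It is $O(\varepsilon)$, and its component in level $j+1$ is exactly of order $\varepsilon$.

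Suppose that $(1-\Pi)f=\tau_Y$. Level $m$ and injectivity give $Y=O(\varepsilon)$. The component of $\tau_Y$ in level $j+1$ is then $O(\varepsilon^2)$, a contradiction. Equation (5) applies.

*Case B: $k>m+1$, or $m$ is the only omitted level and its dimension exceeds $M_1M_2$.* The vectors $Y^-\Xi$, with $\Xi$ in level $k$, span level $k-1$. We can therefore choose $Y$ and $\Xi$ with $Y^-\Xi\notin\mathcal A$. Take

$$
C=e_{m-1}+\varepsilon\Xi,\qquad H=Y^+g+gY^- .
$$

Then $(1-\Pi)f=-i\varepsilon(1-\Pi)H\Xi$. The real orthogonal projector onto the span of the vectors $\tau$ is $P_{\mathcal A}+O(\varepsilon)$. For $u=(1-\Pi)Y^-C=\varepsilon Y^-\Xi\in\mathcal T^c$, we obtain

$$
\langle u,r\rangle=i\varepsilon^2(k-m)\,\|(1-P_{\mathcal A})Y^-\Xi\|^2+O(\varepsilon^3)\ne0 .
$$

Thus $r$ is not orthogonal to $\mathcal T^c$. ∎

## III. Lagrangian dynamics in non-shifted spaces

### A. A spurious conservation law

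Following the terminology of Sato and Ishikawa (2015), we call $V$ *uncoupled* if $\hat XV\perp V$ for every $X\in\mathfrak m$. The doubles scheme and all schemes containing only even levels are uncoupled, for any $M_1$ and $M_2$.

For such a space, the one-body density matrix $\rho_{pq}=\langle C|E_{qp}|C\rangle$ is block diagonal. Let $\lambda_p$ be its eigenvalues, the natural occupations, which vanish in $\mathcal Q$. We define

$$
\Delta(C)=\prod_{\substack{p<q\\ \text{in different blocks}}}(\lambda_p-\lambda_q), \tag{9}
$$

with the blocks numbered consecutively. This is a product of resultants of characteristic polynomials, and hence a polynomial in $C$ and $\bar C$.

**Theorem 3.** *Let $V$ be uncoupled with $\Delta\not\equiv0$, and let $\hat H(t)$ be any continuous Hermitian Hamiltonian. For almost every initial pair $(U,C)$, Eq. (6) has a unique solution for all $t\ge0$, and $\Delta$ never vanishes along it. Consequently, the relative order of natural occupations belonging to different blocks is conserved.*

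*Proof.* Let $\mathcal Z$ be the manifold of pairs $(U,C)$ modulo block-diagonal unitaries. Its tangent spaces are $\mathfrak m\oplus V$. We equip it with the volume form $dz$ given by the standard scalar products on these spaces.

The pullback $\omega$ of $\operatorname{Im}\langle\cdot,\cdot\rangle$ under Eq. (1) is a closed two-form on $\mathcal Z$. The Lagrangian condition is Hamilton's equation for $\omega$, with Hamiltonian function $\langle\Psi,\hat H\Psi\rangle/2$ up to sign.

Since $V$ is uncoupled, $\omega$ is the direct sum of the standard form on $V$ and the Kirillov–Kostant–Souriau form

$$
\operatorname{Im}\langle\hat XC,\hat YC\rangle=\tfrac i2\operatorname{Tr}\big(\rho\,[X,Y]\big),\qquad X,Y\in\mathfrak m .
$$

Diagonalize $\rho$ within each block. This form then splits into $2\times2$ blocks with entries $\pm(\lambda_p-\lambda_q)$, one for each factor in Eq. (9). Hence the EOM are regular exactly where $\Delta\ne0$. By Liouville's theorem, their flow preserves $d\mu=|\Delta|\,dz$.

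The coefficient equation reduces to $i\dot C=\Pi HC$. It conserves $\|C\|$, and $\dot C$ stays bounded however fast the orbitals move. The EOM are invariant under scaling of $C$, so we may restrict to the compact set $\|C\|\le1$. On a time interval $[0,t_1]$, all solutions there satisfy $|\dot\Delta|\le\Lambda$ for some constant $\Lambda$. A solution can cease to exist only if $\Delta\to0$.

We conclude with a classical argument for measure-preserving flows (cf. Aizenman, 1978). Let $\mathcal B$ be the set of regular initial data whose solutions end by time $t_1$. A solution that starts in $\mathcal B$ with $|\Delta|\ge\delta$ spends a time of at least $\delta/\Lambda$ in the region $|\Delta|<\delta$. Fubini's theorem and the invariance of $\mu$ give

$$
\frac{\delta}{\Lambda}\,\mu\big(\mathcal B\cap\{|\Delta|\ge\delta\}\big)
\le t_1\,\mu\{|\Delta|<\delta\}
\le t_1\,\delta\,\operatorname{vol}\{|\Delta|<\delta\}.
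$$

Divide by $\delta$ and let $\delta\to0$. The zero set of the nonzero polynomial $\Delta$ has volume zero, so $\mu(\mathcal B)=0$. Since $t_1$ was arbitrary, almost all solutions are global. Continuity of the eigenvalues gives the last assertion. ∎

The proof uses only block invariance and the property $\hat XV\perp V$. It therefore also covers spin-restricted orbitals, with spin-summed $E_{pq}$ and a spin-adapted space $V$.

We call a state of an even scheme *ordered* if every natural occupation in $\mathcal P_1$ exceeds every other one. By Theorem 3, almost every ordered initial state remains ordered. The next lemma shows that this excludes whole regions of Hilbert space. Let $\sigma$ be the maximal occupation of an orbital: $\sigma=1$ for spin orbitals, $2$ for spatial electronic orbitals, and $N$ for bosons.

**Lemma.** *Let $\Psi_*$ be normalized, with a gap $\gamma>0$ between its $M_1$ largest natural occupations and the rest. Let $P_*$ project onto the corresponding $M_1$ natural orbitals. Let $\kappa$ be the norm of the part of $\Psi_*$ that has an odd number of particles outside these orbitals. Then every normalized ordered state $\Psi$ of an even scheme satisfies*

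$$
\|\Psi-\Psi_*\|\ \ge\ \frac{\kappa}{1+2N\sigma/\gamma}. \tag{10}
$$

The bound does not depend on $M_2$, on $d$, on the highest retained level, or on the phase of $\Psi_*$.

*Proof.* Put $\delta=\|\Psi-\Psi_*\|$. The occupation operator of any orbital, shifted by $-\sigma/2$, has norm at most $\sigma/2$. The two density matrices therefore satisfy $\|\rho-\rho_*\|\le\sigma\delta$.

Because $\Psi$ is ordered, the projector $P$ onto its space $\mathcal P_1$ is the spectral projector of the $M_1$ largest eigenvalues of $\rho$. If $\sigma\delta<\gamma/2$, the remaining eigenvalues of $\rho$ lie at least $\gamma/2$ below the $M_1$ largest eigenvalues of $\rho_*$. The $\sin\Theta$ theorem (Davis and Kahan, 1970) bounds $\|P-P_*\|$ by $\|\rho-\rho_*\|$ divided by this separation. Thus $\|P-P_*\|\le2\sigma\delta/\gamma$. For $\sigma\delta\ge\gamma/2$ the same inequality is trivial.

Let $R=2P-1$ and $R_*=2P_*-1$. Only even levels occur in $\Psi$, so $\Gamma(R)\Psi=\Psi$. Using $\|\Gamma(R)-\Gamma(R_*)\|\le N\|R-R_*\|$, we find

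$$
2\kappa=\|\Gamma(R_*)\Psi_*-\Psi_*\|\le2N\|P-P_*\|+2\delta\le\Big(\frac{4N\sigma}{\gamma}+2\Big)\delta .
$$

This is Eq. (10). ∎

### B. Benchmarks with exactly solvable models

We take $N\ge3$ fermions, $M_1=N$, $M_2\ge3$, and the doubles scheme. Let $|c\rangle$ be the state with the orbitals $4,\dots,N$ filled, so that $\Phi=\hat b_1^\dagger\hat b_2^\dagger\hat b_3^\dagger|c\rangle$. We consider normalized states

$$
\Theta=\sum_{i=1}^3\hat b_i^\dagger\,\hat\omega_i^\dagger\,|c\rangle, \tag{11}
$$

where $\hat\omega_i^\dagger$ creates a pair $\omega_i\in\bigwedge^2\mathcal P_2$.

We can write $\Theta=\hat Z\Phi$, where $\hat Z$ moves two particles from the orbitals $1,2,3$ to $\mathcal P_2$. Then $\hat Z\Theta=0$, $\hat Z^\dagger\Phi=0$, and $\hat Z^\dagger\Theta=\Phi$. The two-body Hamiltonian $\hat H=\hat Z+\hat Z^\dagger$ therefore has the exact solution

$$
\Psi_{\rm ex}(t)=\cos t\;\Phi-i\sin t\;\Theta . \tag{12}
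$$

This solution lies in the ansatz at all times, even with fixed orbitals. A special case of Eq. (11) is

$$
W=\tfrac1{\sqrt3}\big(\hat b_1^\dagger\hat b_{2'}^\dagger\hat b_{3'}^\dagger+\hat b_2^\dagger\hat b_{3'}^\dagger\hat b_{1'}^\dagger+\hat b_3^\dagger\hat b_{1'}^\dagger\hat b_{2'}^\dagger\big)|c\rangle .
$$

**Theorem 4.** *Let $\|\Theta-W\|\le1/(12N+2)$. At $t=\pi/6$, start from normalized data $(U,C)$ within a sufficiently small distance $\varepsilon$ of $(1,\Psi_{\rm ex}(\pi/6))$.*

*(i) For every $M_2\ge3$ and almost all such data, the Lagrangian solution of the doubles scheme is global and satisfies*

$$
\min_\theta\|\Psi(\pi/2)-e^{i\theta}\Psi_{\rm ex}(\pi/2)\|\ \ge\ \frac1{12N+2}. \tag{13}
$$

*(ii) Let $M_2\ge12$. For almost every such $\Theta$ and all such data, two other methods have an error $O(\varepsilon)$ throughout $[\pi/6,\pi/2]$. They are the McLachlan principle on the same list, and Eq. (8) on the shifted list $\{0,1,2\}$.*

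*Proof.* (i) Choose a state $\Theta_0$ of the form (11) whose pairs together involve all of $\mathcal P_2$. For small $s>0$, the state $\Phi+s\Theta_0$ has occupations close to one in $\mathcal P_1$, and small positive occupations in $\mathcal P_2$. Hence $\Delta\not\equiv0$.

At $t=\pi/6$, the occupations of $\Psi_{\rm ex}$ are at least $3/4$ in $\mathcal P_1$ and at most $1/4$ elsewhere. All nearby data are therefore ordered. By Theorem 3, almost all of them have global solutions that remain ordered.

The density matrix of $W$ is diagonal. Its occupations are $1$ for the orbitals $4,\dots,N$, $2/3$ for $1',2',3'$, and $1/3$ for $1,2,3$. Thus $\gamma=1/3$. Exactly one particle lies outside the $N$ most occupied orbitals, so $\kappa=1$. By the Lemma, every ordered state has distance at least $1/(6N+1)$ from $e^{i\theta}W$. Since $\Psi_{\rm ex}(\pi/2)=-i\Theta$, the triangle inequality gives Eq. (13).

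(ii) We first show that almost every $\Theta$ has two properties: its density matrix is invertible on $\mathcal P$, and the map $Y\mapsto Y^+\Theta$ is injective. Each property says that a matrix depending linearly on $\Theta$ has full rank, so one example for each suffices.

The first property holds if the $\omega_i$ are linearly independent and together involve all of $\mathcal P_2$.

For the second, take $\omega_1,\omega_2,\omega_3$ nondegenerate on three mutually orthogonal four-dimensional subspaces of $\mathcal P_2$. Let $y_j\in\mathcal P_2$ be the columns of $Y$. The equation $Y^+\Theta=0$ implies

$$
y_j\wedge\omega_1=0\quad(j\ge4),\qquad \sum_{i\le3}y_i\wedge\omega_i=0 .
$$

Only the $i$th term of the sum has at least two particles in the $i$th subspace, so each term vanishes separately. A two-form of rank four is not annihilated by the wedge product with any nonzero vector. Hence $Y=0$.

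For such a $\Theta$, the map $X\mapsto(1-\Pi)\hat XC$ is injective on $\mathfrak m$ along the trajectory (12), for $t\in[\pi/6,\pi/2]$ and for both lists. Indeed, its component with one particle in $\mathcal Q$ determines the $\mathcal P$–$\mathcal Q$ part of $X$, because $\rho$ is invertible on $\mathcal P$. Its component in level three is $-i\sin t\,Y^+\Theta$, which determines the rest.

Both least-squares EOM are thus smooth near this compact trajectory, and Eq. (12) solves them with $\eta=0$. Smooth dependence on the initial data gives the $O(\varepsilon)$ bound. ∎

By unitarity, the exact solution with the *same* initial state as $\Psi$ stays within $O(\varepsilon)$ of Eq. (12), and hence of the ansatz. The Lagrangian error nevertheless does not tend to zero with $\varepsilon$. Its lower bound is independent of $M_2$, and part (i) holds with the same proof for every even scheme containing the doubles. Part (ii) shows that the failure is caused by the variational principle, since the McLachlan principle converges on the same ansatz.

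Two further models show that the effect occurs with local interactions and with spin-restricted orbitals. In both, $\Delta\not\equiv0$ follows as above by adding small pair excitations to the reference.

*Bose–Hubbard dimer.* Take three bosons on two sites, with hopping $1$ and on-site interaction $-4$. In the symmetric and antisymmetric orbitals $1$ and $2$,

$$
\hat H=-(\hat n_1-\hat n_2)-(E_{12}+E_{21})^2+\text{const}.
$$

The doubles space spanned by $|3,0\rangle$ and $|1,2\rangle$ is invariant. Apart from the constant, both diagonal elements equal $-6$, and the coupling is $-2\sqrt3$. The exact dynamics thus carries $|3,0\rangle$ to $|1,2\rangle$ at $t_*=\pi/(4\sqrt3)$.

This final state has $\gamma=\kappa=1$. For almost all data close to $|3,0\rangle$, the Lagrangian doubles solution therefore has distance at least $1/19$ from it at $t_*$.

*Four-electron singlet.* Use spin-summed $E_{pq}$ and spatial orbitals, with $M_1=2$ and $M_2\ge2$. Let $\Theta_1$ and $\Theta_2$ be the normalized versions of $E_{31}E_{32}\Phi$ and $E_{42}^2\Phi$. Set

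$$
\Theta=\tfrac{\sqrt3}{2}\Theta_1+\tfrac12\Theta_2=\hat Z\Phi ,
$$

where $\hat Z$ is the corresponding combination of $E_{31}E_{32}$ and $E_{42}^2$. Again $\hat Z\Theta=0$, and Eq. (12) is exact.

The occupations of $\Theta$ are $(5/4,3/4,3/2,1/2)$, so $\gamma=1/2$ and $\kappa=\sqrt3/2$. For almost all singlet data close to $\Phi$ at $t=0$, the Lagrangian solution has distance at least $\sqrt3/66$ from $\Psi_{\rm ex}$ at $t=\pi/2$.

### C. Breakdown in finite time

For lists that are neither shifted nor uncoupled, even existence for almost all data can fail.

**Proposition 5.** *Take $N\ge4$ bosons, $M_1=M_2=1$, and $S=\{0,2,3\}$. There is a nonempty open set of initial data and two-body Hamiltonians for which $\|\dot\Psi\|$ diverges in finite time under Eq. (6). These solutions have no absolutely continuous continuation.*

*Proof.* Write $C=\sum_{j\in S}c_j|N-j,j\rangle$, and let $w\ell-\bar w\ell^\dagger$ be the $\mathcal P$ part of $\hat\eta$. Equation (6) with $\hat X=\ell^\dagger$ gives $Aw=-iF$, where

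$$
A=N|c_0|^2+4(N-3)|c_3|^2-2(N-1)|c_2|^2,
$$

$$
F=\langle C|\ell^\dagger(1-\Pi)H-H(1-\Pi)\ell^\dagger|C\rangle .
$$

Put $s=\sqrt{3(N-2)}$. The only terms of $\dot C$ that contain $w$ are $-swc_2$ in $\dot c_3$ and $s\bar wc_3$ in $\dot c_2$. Hence

$$
\frac{d}{dt}A^2=-4s(6N-14)\operatorname{Im}(F\bar c_3c_2)+O(|A|). \tag{14}
$$

Choose a point with $U=1$, $c_0=0$, $c_2,c_3>0$, and $A=0$. Take $\hat H=i(\ell g-g\ell^\dagger)$ with $g=\hat N_2-1$. At this point $F=8i(N-3)c_3^2$, so the first term of Eq. (14) is negative. The state is not a pure condensate, so $\rho$ is invertible on $\mathcal P$ and the $\mathcal Q$-space equation is regular.

In a neighborhood of this point and this Hamiltonian, there are therefore constants $a,b>0$ such that $dA^2/dt\le-a$ and the speed in parameter space is at most $b/|A|$. A solution starting with $A=A_0\neq0$ travels a distance of at most $2b|A_0|/a$ while it remains in the neighborhood. If it starts sufficiently close to the chosen point, it cannot leave, and it reaches $A=0$ within the time $A_0^2/a$.

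At that time $|w|=|F/A|$ diverges, and so does the level-four component of the velocity. A continuation would have $A\neq0$ and $dA^2/dt\le-a$ almost everywhere, because $F\ne0$. This is impossible starting from $A=0$. ∎

## IV. Bivariational principle

The bivariational principle makes $\int\langle\tilde\Psi|i\partial_t-\hat H|\Psi\rangle\,dt$ stationary with respect to independent bra and ket states (Kvaal, 2012; Kvaal *et al.*, 2024). For an arbitrary list we take

$$
|\Psi\rangle=\Gamma(G)C,\qquad\langle\tilde\Psi|=\tilde C\,\Gamma(\tilde G).
$$

Here $G$ and $\tilde G$ are invertible matrices, and the row vector $\tilde C$ is supported on $\mathcal V$. The orbitals may be biorthogonal, $\tilde G=G^{-1}$, as in orbital-adaptive coupled-cluster theory, or they may be independent.

In the biorthogonal case, put $\eta=G^{-1}\dot G$ and $K=\Gamma(G)^{-1}\hat H\,\Gamma(G)-i\hat\eta$. The variations are

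$$
\delta\Psi=\Gamma(G)(\delta C+\hat XC),\qquad
\delta\tilde\Psi=(\delta\tilde C-\tilde C\hat X)\Gamma(G)^{-1},
$$

with arbitrary complex $X$. After integration by parts, stationarity requires

$$
(\delta\tilde C-\tilde C\hat X)(i\dot C-KC)+(-i\dot{\tilde C}-\tilde CK)(\delta C+\hat XC)=0 .
$$

Varying $\tilde C$, $C$, and $X$ in turn yields

$$
i\dot C=\Pi KC,\qquad -i\dot{\tilde C}=\tilde CK\Pi,\qquad
\tilde C\big[\hat X(1-\Pi)K-K(1-\Pi)\hat X\big]C=0. \tag{15}
$$

**Theorem 6.** *Let $\hat H$ be Hermitian.*

*(i) At a state with unitary $G$ and $\tilde C=C^\dagger$, Eq. (15) is solvable if and only if Eq. (6) is. As long as the orbital equation of Eq. (6) is nonsingular on $\mathfrak m$, the two solutions coincide up to gauge.*

*(ii) With independent orbitals, at a state with $\tilde G=G^\dagger$ and $\tilde C=C^\dagger$, the ket velocity is the orthogonal projection of $-i\hat H\Psi$ onto $\Gamma(G)\mathcal T^c$, and the bra velocity is its adjoint. For every list, this velocity minimizes the residual and conserves the energy of a time-independent $\hat H$.*

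*(iii) At states with orthonormal orbitals, the velocity in (ii) solves Eq. (15) for all $C$ and all two-body Hamiltonians if and only if $\mathcal V$ is shifted.*

*Proof.* (i) The orbital equation has the form $B(X,\eta)+\beta(X)=0$, where

$$
B(X,\eta)=-i\langle C|\hat X(1-\Pi)\hat\eta-\hat\eta(1-\Pi)\hat X|C\rangle,
$$

$$
\beta(X)=\langle C|\hat X(1-\Pi)H-H(1-\Pi)\hat X|C\rangle .
$$

Both are complex linear in each argument and real on anti-Hermitian arguments. Write $\eta=\eta_1+i\eta_2$ with anti-Hermitian $\eta_1,\eta_2$. The equation splits into Eq. (6) for $\eta_1$ and $B(\cdot,\eta_2)=0$. This proves the statement on solvability.

If $B$ is nonsingular on $\mathfrak m$, then $\eta_2=0$ in the gauge with vanishing diagonal blocks. Equation (15) is then a regular differential equation, and the Lagrangian solution satisfies it with $\tilde C=C^\dagger$. Uniqueness gives the claim.

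(ii) Variation of the bra gives $\langle u,i\dot\Psi-\hat H\Psi\rangle=0$ for all $u$ in the complex space $\Gamma(G)\mathcal T^c$, which contains $\dot\Psi$. This characterizes the orthogonal projection. Variation of the ket gives the adjoint equation. The choice $u=\dot\Psi$ gives energy conservation.

(iii) For a shifted list $\mathcal T=\mathcal T^c$, so the velocity in (ii) is that of Eq. (8). It satisfies Eq. (6), and hence Eq. (15).

For a non-shifted list, take $C$, $H$, and $\chi$ from the proof of Theorem 1. Since $f\in\mathcal T^c$, the velocities in (ii) are $f$ and $f^\dagger$. A biorthogonal motion with these velocities would require

$$
(1-\Pi)\hat\eta C=(1-\Pi)f=-(1-\Pi)\hat\eta^\dagger C .
$$

The anti-Hermitian part of $\eta$ would then give $f\in\mathcal T$, which is false. ∎

The biorthogonal formulation thus inherits Theorems 3 and 4(i) and Proposition 5. Independent orbitals restore the equivalence of the principles by enlarging the ansatz. The factorization $G=UR$, with $R$ upper triangular, shows that the enlarged ansatz lies within the orthonormal ansatz of any shifted list containing $\mathcal V$. For the doubles scheme, the smallest such excitation scheme is $\{0,1,2\}$.

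## V. Conclusions and frontiers

Shifted lists are exactly the lists for which MCTDH-X with orthonormal orbitals combines a minimal residual with energy conservation at every state. They share the unified EOM (8).

The Lagrangian doubles scheme, in contrast, almost never changes the order of natural occupations between its active spaces. It can therefore fail to converge even when its ansatz contains the exact solution. This result does not call into question calculations in which the two groups of occupations stay well separated. It does show that agreement between successive values of $M_2$ need not certify accuracy, and that the gap between the groups should be monitored. The bivariational principle with biorthogonal orbitals does not remove the obstruction.

Several problems remain open. We have not classified agreement at almost every state for arbitrary multireference lists. Theorems 1 and 2 concern spin orbitals and general two-body operators, and their spin-restricted and strictly local versions need separate arguments. The almost-everywhere statement of Theorem 3 uses a finite primitive basis, although the bound (10) does not. Finally, Eq. (8) can still have a singular matrix, and we have not proved error bounds that are uniform near such states.
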